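\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsz}{\boldsymbol{z}}
\newcommand{\bsa}{\boldsymbol{\alpha}}

\title{On a short proof that multi-dimensional Poissonian pair correlations imply uniform distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Hinrichs, Kaltenb\"ock, Larcher, Stockinger and Ullrich, a sequence in $[0,1)^d$ with Poissonian pair correlations in the supremum-norm is uniformly distributed. We prove this in half a page, for all $d$ at once. The only tools are the Cauchy--Schwarz inequality and the fact that the intersection of two cubes has at most the volume of the smaller one.

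The argument extends to every norm and to every unbounded set of scales, which answers a question of Steinerberger. We also give an elementary proof of the metrical theorem of the same five authors, with an explicit exponent.
\end{abstract}

\section{Introduction and statement of results}

Pair correlations describe a sequence at the scale of its mean spacing. They entered number theory from the study of quantum spectra, and for sequences modulo one they have been investigated intensively since the work of Rudnick and Sarnak \cite{RS}. This note is about what such local information says on the global distribution of a sequence.

\medskip

We identify $[0,1)^d$ with the torus $\RR^d/\ZZ^d$ and write $\lambda$ for Lebesgue measure. For real $z$ put $\|z\|:=\min_{k\in\ZZ}|z-k|$, and for $\bsz=(z_1,\ldots,z_d)$ put $\|\bsz\|_\infty:=\max_i\|z_i\|$. To a sequence $(\bsx_n)_{n\in\NN}$ in $[0,1)^d$ we attach the functions
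\[
F_N(s):=\frac1N\,\#\left\{1\le l\ne m\le N:\ \|\bsx_l-\bsx_m\|_\infty\le \frac{s}{N^{1/d}}\right\}.
\]
The sequence has \emph{Poissonian pair correlations} if $F_N(s)\to(2s)^d$, as $N\to\infty$, for each $s\ge0$. It is \emph{uniformly distributed} if
\[
\mu_N(R):=\frac1N\,\#\{1\le n\le N:\ \bsx_n\in R\}\longrightarrow\lambda(R)
\]
for each axis-parallel box $R\subseteq[0,1)^d$.

For $d=1$ the first property implies the second, as was found independently by Aistleitner, Lachmann and Pausinger \cite{ALP} and by Grepstad and Larcher \cite{GL}. The definition for general $d$ and the following result, which is our main subject, are due to Hinrichs, Kaltenb\"ock, Larcher, Stockinger and Ullrich \cite[Theorem~2]{HKLSU}.

\begin{theorem}\label{TH:UD}
Let $d\ge1$. If a sequence in $[0,1)^d$ satisfies $F_N(s)\to(2s)^d$ for each positive integer $s$, then it is uniformly distributed.
\end{theorem}

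The argument in \cite{HKLSU} is written for $d=2$. It depends on the constrained minimisation of a quadratic form, which is left to the reader and does not hold as stated (see the remark in Section~2). The simplest related proofs known to us are those of Steinerberger \cite{St} and Marklof \cite{Ma} for the Euclidean distance, and that of Hauke and Zafeiropoulos \cite[Section~3]{HZ} for $d=1$. Each of them computes, directly or by Fourier series, the second moment of the number of points in a randomly placed ball. This is possible because the overlap of two Euclidean balls depends only on the radii and the distance of the centres.

For cubes in dimension $d\ge2$ this fails. Two cubes of side $r$ whose centres differ by $\bsz$ overlap in volume $\prod_i\max(r-|z_i|,0)$, which is not a function of $\max_i|z_i|$. For $d\ge3$ one cannot just choose another kernel either: by a theorem of Misiewicz \cite{Mi}, a continuous positive definite function on $\RR^d$ that depends only on $\max_i|z_i|$ is constant.

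We keep the local counting function of \cite{Ma,HZ}, but we correlate cubes of \emph{different} sizes. The trivial bound for the overlap of a small cube with a large one loses almost nothing. The averaging step from the usual proof of the weak law of large numbers then gives the theorem. This use of unequal sizes is the one ingredient that we have not found in earlier work on the problem.

\medskip

The shape of the cube plays no role in the proof, and a few more lines give a stronger statement.

\begin{theorem}\label{TH:NORM}
Let $|\cdot|$ be a norm on $\RR^d$ whose unit ball has volume $\omega$, and define $F_N(s)$ with $\min_{\boldsymbol{k}\in\ZZ^d}|\bsx_l-\bsx_m-\boldsymbol{k}|$ in place of $\|\bsx_l-\bsx_m\|_\infty$. If
\[
\liminf_{s\to\infty}\ \limsup_{N\to\infty}\ \frac{F_N(s)}{\omega s^d}\le1,
\]
then $(\bsx_n)_{n\in\NN}$ is uniformly distributed.
\end{theorem}

In the Euclidean case, Steinerberger \cite[Section~2.3]{St} requires the Poissonian limit on a set of values of $s$ whose relative gaps tend to zero, and he asks whether this condition is necessary. By Theorem~\ref{TH:NORM}, any unbounded set suffices. Bounded sets do not suffice, already for $d=1$, see \cite[Theorem~3]{HZ}.

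\medskip

A second principal result of \cite{HKLSU} is metrical. Let $(a_n)_{n\in\NN}$ be a sequence of distinct integers and $A_N:=\{a_1,\ldots,a_N\}$. The additive energy $E(A_N)$ is the number of solutions of $a_k+a_l=a_m+a_n$ with all indices at most $N$. For $d=1$, Aistleitner, Larcher and Lewko \cite{ALL} showed that a power saving in the energy gives Poissonian pair correlations for almost all dilates of the sequence modulo one. Bloom and Walker \cite{BW} reduced the required saving to a large power of $\log N$ by means of a new bound for GCD sums; see \cite{BM} for an explicit power. Their bound is used in \cite[Theorem~4]{HKLSU} to obtain the following statement with an unspecified $C$ (for related results see \cite{BDM}). We show that for $d\ge2$ the Cauchy--Schwarz inequality can take its place.

\begin{theorem}\label{TH:MET}
Let $d\ge2$ and $C>2$, and assume that $E(A_N)=\mathcal{O}(N^3/(\log N)^C)$. Then $(a_n\bsa \bmod 1)_{n\in\NN}$ has Poissonian pair correlations for almost every $\bsa\in\RR^d$.
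\end{theorem}

\section{Proof of Theorem \ref{TH:UD}}

For fixed $s$ and large $N$, the cube $B_n(s):=\{\bsy:\|\bsy-\bsx_n\|_\infty\le sN^{-1/d}\}$ in the torus has volume $(2s)^d/N$. Hence the function
\[
g_s:=\frac1{(2s)^d}\sum_{n=1}^N\boldsymbol{1}_{B_n(s)},
\]
which also depends on $N$, has integral $1$.

Let $s\le t$ be positive integers. The set $B_l(s)\cap B_m(t)$ has volume at most $(2s)^d/N$, and it is empty unless $\|\bsx_l-\bsx_m\|_\infty\le(s+t)N^{-1/d}$. The latter holds for $N(1+F_N(s+t))$ pairs $(l,m)$, including those with $l=m$. Therefore
\begin{equation}\label{eq:key}
\int g_sg_t\,d\lambda\le\frac{1+F_N(s+t)}{(2t)^d}.
\end{equation}
By the hypothesis, and since $(1+u)^d-1\le(2^d-1)u$ for $0\le u\le1$, we get
\[
\limsup_{N\to\infty}\int(g_s-1)(g_t-1)\,d\lambda
\le\frac1{(2t)^d}+\Bigl(1+\frac st\Bigr)^d-1\le2^d\,\frac st.
\]
Now fix $J\in\NN$ and put $G:=(g_2+g_4+\cdots+g_{2^J})/J$. Expanding the square gives
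\[
\limsup_{N\to\infty}\int(G-1)^2\,d\lambda
\le\frac{2^d}{J^2}\sum_{i,j=1}^J2^{-|i-j|}\le\frac{3\cdot2^d}{J}.
\]

Let $R$ be a box, and let $R_N$ be the set of points of the torus at distance at most $2^JN^{-1/d}$ from $R$. Each $n\le N$ with $\bsx_n\in R$ contributes exactly $1/N$ to the integral of $G$ over $R_N$. So, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:box}
\mu_N(R)\le\int_{R_N}G\,d\lambda\le\lambda(R_N)+\left(\int(G-1)^2\,d\lambda\right)^{1/2}.
\end{equation}
Letting first $N\to\infty$ and then $J\to\infty$, we obtain $\limsup_N\mu_N(R)\le\lambda(R)$. The complement of $R$ is a finite disjoint union of boxes, and the same bound for these gives $\liminf_N\mu_N(R)\ge\lambda(R)$. \hfill$\square$

\bigskip

\noindent\textbf{Remark.} We justify our comment on the proof in \cite{HKLSU}, which refers to the preprint of September 2018. There the square is cut into $N$ equal cells, indexed by $p\in(\ZZ/\sqrt N\ZZ)^2$ and containing $A_p$ points. One considers $Q=\sum A_pA_q$, summed over all $p,q$ at supremum-distance at most $s-1$. It is asserted that, for prescribed numbers of points in a box and in its complement, $Q$ is smallest when $A_p$ is constant on each of the two parts.

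Take the box $[0,1/2)^2$ and the constants $1/2$ inside and $7/6$ outside, and suppose that $6\mid s$ and $2s\mid\sqrt N$. Then $Q\sim\frac{13}{12}(2s-1)^2N$ as $N\to\infty$. Now move the mass of each $s\times s$ block of cells into its lower left cell. This preserves the constraints and makes all $A_p$ integers, but it gives the smaller value $Q=\frac{13}{12}s^2N$.

\section{Proof of Theorem \ref{TH:NORM}}

Define $B_n(s)$ and $g_s$ for real $s>0$ as before, using the new distance and $\omega s^d$ in place of $(2s)^d$. The proof of (\ref{eq:key}) is unchanged and gives, for large $N$,
\begin{equation}\label{eq:key2}
\int g_sg_t\,d\lambda\le\frac{1+F_N(s+t)}{\omega t^d}\qquad(0<s\le t).
\end{equation}
Cover the unit ball by $K$ balls of radius $1/2$. Then $g_t$ is at most $2^{-d}$ times a sum of $K$ translates of $g_{t/2}$. By the triangle inequality in $L_2$ and (\ref{eq:key2}),
\begin{equation}\label{eq:diag}
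\int g_t^2\,d\lambda\le\frac{K^2}{4^{d}}\int g_{t/2}^2\,d\lambda\le K^2\,\frac{1+F_N(t)}{\omega t^d}.
\end{equation}

Fix $J\in\NN$ and choose successively $1=t_0<t_1<\cdots<t_J$ with
\[
\limsup_{N\to\infty}\frac{1+F_N(t_{j-1}+t_j)}{\omega t_j^d}\le1+\frac1J\qquad(1\le j\le J).
\]
To do so, take $t_j=s-t_{j-1}$ with a sufficiently large $s$ from a sequence along which the limit inferior in the hypothesis is attained. Since $F_N$ is non-decreasing, (\ref{eq:key2}) and (\ref{eq:diag}) show that $\limsup_N\int g_{t_i}g_{t_j}\,d\lambda$ is at most $1+1/J$ for $1\le i<j\le J$, and at most $2K^2$ for $1\le i=j\le J$. Thus $G:=(g_{t_1}+\cdots+g_{t_J})/J$ satisfies
\[
\limsup_{N\to\infty}\int(G-1)^2\,d\lambda\le\frac{1+2K^2}{J}.
\]
We conclude from (\ref{eq:box}) as before, with $t_J$ in place of $2^J$. \hfill$\square$

\section{Proof of Theorem \ref{TH:MET}}

We follow the customary scheme of a variance bound and the Borel--Cantelli lemma, as in \cite{RS,ALL,HKLSU}, but estimate the variance differently. By periodicity we may take $\bsa\in[0,1)^d$. Fix $s>0$ and let $N$ be so large that $\eta:=2sN^{-1/d}<1$. Implied constants may depend on $s$, $d$, $C$ and the sequence $(a_n)$.

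For non-zero integers $v,w$ put
\[
I_v:=\{x\in[0,1):\|vx\|\le\eta/2\},\qquad H(v,w):=\frac{\max(|v|,|w|)}{\gcd(v,w)}.
\]
Then $\lambda(I_v)=\eta$, and we have the following overlap estimate, of a kind familiar from metric Diophantine approximation:
\begin{equation}\label{eq:overlap}
\lambda(I_v\cap I_w)\le\eta\left(\eta+\frac1{H(v,w)}\right).
\end{equation}
Indeed, $I_v=I_{-v}$, and multiplication by $\gcd(v,w)$ modulo one preserves measure. So we may assume that $v,w$ are coprime and $1\le v\le w=H(v,w)$. Of the points $x+j/w$, $0\le j<w$, either all or none lie in $I_w$. At most $\eta w+1$ of them lie in $I_v$, because the numbers $v(x+j/w)$ are equally spaced modulo one. Integration over $x$ gives (\ref{eq:overlap}).

For $v\ne0$ let $r(v)$ count the pairs $l,m\le N$ with $a_l-a_m=v$, and write $E:=E(A_N)$. Then $\sum_v r(v)=N(N-1)$ and $\sum_v r(v)^2\le E$. The numbers
\[
W_h:=\sum_{H(v,w)=h}r(v)r(w)\qquad\text{satisfy}\qquad\sum_{h\ge1}W_h\le N^4,\qquad W_h\le4hE.
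\]
For the last bound, note that $H(v,w)=h$ leaves at most $4h$ values for the ratio $w/v$. Each of them contributes at most $E$, by the Cauchy--Schwarz inequality.

As a function of $\bsa$, we have $F_N(s)=N^{-1}\sum_vr(v)\boldsymbol{1}_{I_v^d}(\bsa)$, with mean $(2s)^d(1-1/N)$. Since $d\ge2$,
\[
\Bigl(\eta+\frac1h\Bigr)^d-\eta^d\le\frac dh\Bigl(\eta+\frac1h\Bigr)^{d-1}\ll\frac1{h\sqrt N}+\frac1{h^2}.
\]
Put $T:=N^2/\sqrt E$. From $N^2\le E\le N^3$ we get $\sqrt N\le T\le N$. Using (\ref{eq:overlap}) and splitting the sum at $h=T$, we find
\begin{align*}
\operatorname{Var}F_N(s)
&=\frac1{N^2}\sum_{v,w}r(v)r(w)\left(\lambda(I_v\cap I_w)^d-\eta^{2d}\right)\\
&\ll\frac1{N^3}\sum_{h\ge1}W_h\left(\frac1{h\sqrt N}+\frac1{h^2}\right)\\
&\ll\frac1{N^3}\left(\frac{ET}{\sqrt N}+E\log N+\frac{N^4}{T\sqrt N}\right)\\
&\ll\sqrt{\frac E{N^3}}+\frac{E\log N}{N^3}\ \ll\ (\log N)^{-C/2}.
\end{align*}

As $C>2$, this is summable along $N_k:=\lceil\theta^k\rceil$ for each $\theta>1$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost every $\bsa$ satisfies $F_{N_k}(s)\to(2s)^d$ for all rational $s>0$ and all rational $\theta>1$. For large $k$ we have $N_{k+1}/N_k\le\theta^2\le\theta^d$, and hence
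\[
\theta^{-2}F_{N_k}(s/\theta)\le F_N(s)\le\theta^2F_{N_{k+1}}(\theta s)\qquad(N_k\le N\le N_{k+1}).
\]
Letting $N\to\infty$ and then $\theta\to1$ gives $F_N(s)\to(2s)^d$ for all rational $s>0$. Monotonicity in $s$ extends this to all $s\ge0$. \hfill$\square$

\end{document}
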